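\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fs}{\mathfrak{s}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}

\title{\bf Zero curvature representations\\
of Mikhailov--Novikov--Wang type\\ for all affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Sergyeyev's zero curvature representation for the fifth-order
Mikhailov--Novikov--Wang system to every affine Lie algebra and every vertex of
its Dynkin diagram. In each case we obtain an infinite hierarchy of commuting
polynomial Hamiltonian systems with a nonremovable spectral parameter. The
simplest new example is a two-component extension of the Sawada--Kotera
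equation. For the original system we also construct globally smooth kink
solutions with arbitrarily many parameters.
\end{abstract}

\section*{Introduction}

A zero curvature representation (ZCR) with a nonremovable parameter is the usual
source of commuting flows, conservation laws and exact solutions of an
integrable system, see e.g.\ \cite{ds,ft} and references therein.

A ZCR found for a single system, however, does not tell us whether that system
is isolated or belongs to a larger family. A case in point is the system of
Mikhailov, Novikov and Wang \cite{mnw},
\begin{equation}\label{mnw}
\begin{aligned}
u_t&=u_{xxxxx}-20uu_{xxx}-50u_xu_{xx}+80u^2u_x-w_x,\\
w_t&=-6wu_{xxx}-2u_{xx}w_x+96wuu_x+16w_xu^2 ,
\end{aligned}
\end{equation}
which for $w=0$ is the Kaup--Kupershmidt equation. In terms of
$b=16u^2-2u_{xx}$ it reads
\begin{equation}\label{mnwb}
u_t=-\tfrac12b_{xxx}+2ub_x+u_xb-w_x,\qquad w_t=bw_x+3b_xw .
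\end{equation}
Sergyeyev \cite{s} showed that (\ref{mnw}) is equivalent to
\begin{equation}\label{zc}
A_t-B_x+[A,B]=0 .
\end{equation}
After conjugation by $\operatorname{diag}(1,-2,4)$ and the substitution
$\lambda\to\lambda/4$, his matrices become
\begin{equation}\label{old}
\begin{gathered}
A=\begin{pmatrix}0&1&0\\2u&0&1\\ \lambda+\dfrac{2w}{9\lambda}&2u&0\end{pmatrix},
\\[2mm]
B=\begin{pmatrix}
6\lambda u-b_x&b&-9\lambda\\
g+6\lambda u_x-9\lambda^2&-12\lambda u&b\\
\lambda(4u_{xx}-20u^2)+\dfrac{2bw}{9\lambda}&g-6\lambda u_x-9\lambda^2&6\lambda u+b_x
\end{pmatrix},
\end{gathered}
\end{equation}
where $g=2ub-b_{xx}-2w$.

The hierarchy of (\ref{mnw}) and its Hamiltonian structures are treated in
\cite{mnw,sz}; for travelling waves see \cite{gomez,hnv}. The spectral problem
in (\ref{old}) amounts to a scalar third-order equation with an
energy-dependent potential. Its second-order analogue belongs to the Ito system
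\cite{ito}. Energy-dependent operators of orders two and three were studied in
\cite{af,afl} and related to zero sets of tau functions in \cite{mmm,kmm}.
The scalar approach does not extend readily: under the assumptions of
\cite{kmm}, the resulting ``hidden'' Gelfand--Dikii hierarchies exist in these
two orders only.

In this paper we show that (\ref{old}) is one instance of a construction that
works for every affine Lie algebra, twisted or not, and every vertex of its
Dynkin diagram. We use the dressing technique of Drinfeld and Sokolov
\cite{ds}, see also \cite{dghm}. The usual truncation of the dressed series
does not preserve the form of $A$ in (\ref{old}). The new ingredient is a
truncation adapted to two gradations at once, which differ by a simple
reflection.

We need the following standard facts, see \cite[\S5]{ds} and \cite{kac}. Let
$G$ be an affine Lie algebra of rank $r$, without centre and derivation,
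realized in the standard way by Laurent polynomials in $\lambda$ with values in
a simple Lie algebra $\fg$. Let $e_j,f_j,h_j$, $0\le j\le r$, be its Chevalley
generators, $\alpha_j$ the simple roots, and $a_{ij}=\alpha_j(h_i)$. The
principal gradation $G=\bigoplus G_n$ is given by $\deg e_j=-\deg f_j=1$, and
$G_0=\fh$ has dimension $r$. An invariant form $(\,,)$ pairs $G_n$ with
$G_{-n}$ nondegenerately. The $e_j$ generate $G_{>0}$, and the values of
$G_{>0}$ at any $\lambda\ne0$ fill $\fg$. Put
\[
\Lambda=e_0+\dots+e_r,\qquad \fs=\ker\ad\Lambda,\qquad \fs_+=\fs\cap G_{>0}.
\]
Then $\fs$ is a graded abelian subalgebra, $\fs\cap\fh=0$,
$\dim\fs_+=\infty$, and $G=\fs\oplus[\Lambda,G]$. For $\lambda\neq0$ the
element $\Lambda(\lambda)$ is semisimple and conjugate to
$\lambda^c\Lambda(1)$ with a fixed $c>0$.

Now fix a vertex $i$ and an integer $k\ge1$, and normalize $(e_i,f_i)=1$. The
automorphism $\sigma=e^{\ad f_i}e^{-\ad e_i}e^{\ad f_i}$ acts on the roots as
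the reflection in $\alpha_i$. Our second gradation, written with upper
indices, is $G^m=\sigma(G_m)$. Equivalently, a root vector $X\in G_n$ lies in
$G^m$ if $[h_i,X]=(n-m)X$. Set
\[
\fh_\perp=\{h\in\fh:(h,h_i)=0\},\qquad
W=G_{<0}\cap(G^{-k}\oplus\dots\oplus G^{-1}),\qquad
S=\fh_\perp\oplus\C f_i\oplus W,
\]
and consider
\begin{equation}\label{A}
A=\Lambda+q,\qquad q=p+uf_i+w,\qquad p\in\fh_\perp,\quad w\in W .
\end{equation}
The dependent variables are the components of $q\in S$. For $k=1$ there are
$2r$ of them, since $W$ then has the basis $\sigma(f_j)$, $j\ne i$. Below,
``polynomial'' means a differential polynomial in these variables, and
$X\in V$ means that $X$ takes values in $V$. We write
\[
\nabla X=X_x-[A,X].
\]

\begin{prop}\label{main}
For any $G$, $i$, $k$ and any $\zeta\in\fs_+$ there is exactly one $G$-valued
polynomial $B=B_\zeta$ with constant term $\zeta$ such that
\begin{equation}\label{cond}
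B-bA\in G^{\ge0}\ \text{ for some scalar polynomial } b,
\qquad\text{and}\qquad \nabla B\in S .
\end{equation}
The polynomial evolution systems
\begin{equation}\label{flow}
q_t=\nabla B_\zeta
\end{equation}
have the following properties.
\begin{enumerate}
\item[\rm(i)] System (\ref{flow}) holds if and only if (\ref{zc}) holds for all
$\lambda\ne0$. If $k=1$ and $G\ne A_1^{(1)}$, any single $\lambda\ne0$
suffices. The parameter $\lambda$ cannot be removed by a gauge transformation.
\item[\rm(ii)] The flows commute, and linearly independent $\zeta$ give
linearly independent flows.
\item[\rm(iii)] The flows are Hamiltonian with respect to a common local
Hamiltonian operator. Their Hamiltonians have polynomial densities and are in
involution.
\item[\rm(iv)] The flows admit the reduction $w=0$. It gives the modified
Drinfeld--Sokolov hierarchy of $\Lambda+p+\chi h_i$, written in the variables
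$p$ and $u=\chi_x+\chi^2$.
\end{enumerate}
\end{prop}

The matrices (\ref{old}) correspond to $G=A_2^{(2)}$, the short simple root,
$k=1$ and $\zeta=-9\Lambda^5$. After the proof we write out two further
members of the family, and then construct exact solutions of (\ref{mnw}) with
$w\ne0$.

\section*{Proof of Proposition \ref{main}}

The reflection in $\alpha_i$ permutes the positive roots other than $\alpha_i$
\cite[Lemma 3.7]{kac}. Hence $G^0=\fh$, $e_i\in G^{-1}$, $f_i\in G^1$, and
\begin{equation}\label{dec}
G_{\ge0}=\C e_i\oplus(G_{\ge0}\cap G^{\ge0}),\qquad
G_{<0}\cap G^{\ge0}=\C f_i,\qquad
G_{\le0}\cap G^{\ge-k}=S\oplus\C h_i .
\end{equation}
Note also that $A\in G_{\le1}\cap G^{\ge-k}$. Denote by $\mathcal M$ the set
of all $bA+C$, where $b$ is a scalar polynomial and $C$ is a
$G^{\ge0}$-valued polynomial. By a series we mean a formal sum
$\sum_{m\le n}X_m$ of polynomials $X_m\in G_m$.

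The first lemma is essentially due to Drinfeld and Sokolov \cite{ds}.

\begin{lem}\label{dress}
There are series $U\in G_{<0}$ and $K\in\fs\cap G_{<0}$ without constant terms
such that
\begin{equation}\label{UK}
D_x-A=e^{\ad U}(D_x-\Lambda-K).
\end{equation}
If $X$ is a series without constant term, then $\nabla X\in G_{\le0}$ implies
$X\in G_{<0}$, and $\nabla X=0$ implies $X=0$.
\end{lem}

\begin{proof}
For $m\geq0$ the component of degree $-m$ of (\ref{UK}) expresses
$[U_{-m-1},\Lambda]+K_{-m}$ through $q$ and the preceding components of $U$
and $K$. Since $G=\fs\oplus[\Lambda,G]$, it has a unique solution with
$U_{-m-1}\in[\Lambda,G]$ and $K_{-m}\in\fs$. This solution vanishes for $q=0$,
and $K_0=0$.

Write $e^{-\ad U}X=X'+X''$ with $X'\in\fs$ and $X''\in[\Lambda,G]$. The
corresponding two parts of $e^{-\ad U}\nabla X$ are $X'_x$ and
$X''_x-[\Lambda+K,X'']$. If $X''$ has top degree $m$, the second part has top
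degree exactly $m+1$. Every nonzero component of $X'$ has a nonzero
derivative, because it has no constant term. As $\fs\cap G_0=0$, both
assertions follow.
\end{proof}

\begin{lem}\label{rigid}
If $X\in\mathcal M$, $X\in G_{<0}$ and $\nabla X\in S$, then $X=0$.
\end{lem}

\begin{proof}
The coefficient of $e_i$ in $X=bA+C$ is $b$, so $b=0$. By (\ref{dec}),
$X=\gamma f_i$ for a scalar $\gamma$. The $\fh$-component of $\nabla X$ is
then $-\gamma h_i$, which lies in $\fh_\perp$ only if $\gamma=0$.
\end{proof}

\paragraph{Existence and uniqueness of $B$.}
The series $R_\zeta=e^{\ad U}\zeta$ has constant term $\zeta$ and satisfies
$\nabla R_\zeta=0$. Moreover $[R_\zeta,R_\eta]=0$ for $\zeta,\eta\in\fs_+$. Put
\[
b=(R_\zeta,f_i),\qquad C^\circ=(R_\zeta-bA)_{\ge0},\qquad
B^\circ=bA+C^\circ,
\]
where the subscript denotes truncation in the principal gradation. By the
choice of $b$, the element $C^\circ$ has no $e_i$-component, so
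$C^\circ\in G^{\ge0}$. Also $B^\circ-R_\zeta\in G_{<0}$. We can therefore
estimate $\nabla B^\circ$ in both gradations:
\[
\nabla B^\circ=\nabla(B^\circ-R_\zeta)\in G_{\le0},\qquad
\nabla B^\circ=(bA)_x+\nabla C^\circ\in G^{\ge-k}.
\]
By (\ref{dec}), $\nabla B^\circ\in\gamma h_i+S$ for a scalar polynomial
$\gamma$. On the other hand, $\nabla(\gamma f_i)+\gamma h_i$ lies in
$G_{<0}\cap G^{\ge-k}\subset S$. Hence
\begin{equation}\label{B}
B_\zeta=bA+(R_\zeta-bA)_{\ge0}+\gamma f_i
\end{equation}
satisfies (\ref{cond}). For $q=0$ we have $B^\circ=\zeta$ and $\gamma=0$, so
the constant term is $\zeta$. The difference of two solutions lies in $G_{<0}$
by Lemma \ref{dress}, and then vanishes by Lemma \ref{rigid}.

\paragraph{Proof of (i).}
The left-hand side of (\ref{zc}) is $q_t-\nabla B_\zeta\in S$, which proves
the first assertion. For $k=1$ the space $S$ is spanned by $\fh_\perp$,
$\sigma(e_i)$ and the $\sigma(f_j)$, $j\ne i$. These root vectors are monomials
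in $\lambda$. Their $\fh$-weights are nonzero and distinct unless
$\alpha_i=-\alpha_j$ on $\fh$, which forces $a_{ij}=a_{ji}=-2$, that is,
$G=A_1^{(1)}$. In all other cases evaluation at any $\lambda\neq0$ is thus
injective on $S$.

For the last assertion we make two observations.
\begin{enumerate}
\item[(a)] Let $Z$ be a function of $x$, $t$, $q$ and finitely many
$x$-derivatives of $q$. If $\nabla Z$ does not involve derivatives of $q$, then
$Z$ depends on $x$ and $t$ only. Otherwise $D_xZ$ would contain a derivative
of $q$ of higher order than any in $[A,Z]$.
\item[(b)] At any $\lambda\ne0$, the values of $\Lambda$ and $S$ generate
$\fg$. Indeed, the subalgebra they generate contains $\fh_\perp$ and
$[\Lambda,f_i]=h_i$, hence $\fh$. It then contains every $e_j$, because the
$e_j$ have distinct $\fh$-weights.
\end{enumerate}
Suppose that $A=\Gamma_x\Gamma^{-1}+\Gamma A_0\Gamma^{-1}$ on some open set.
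Here $A_0$ is independent of $\lambda$, and $\Gamma$ is a smooth function of
$\lambda$, $x$, $t$ and a finite jet of $q$, with values in a Lie group of
$\fg$. Then $A_\lambda=\nabla Z$ for $Z=\Gamma_\lambda\Gamma^{-1}$. Fix
$\lambda\neq0$. By (a), $Z=Z(x,t)$, and splitting with respect to $q$ gives
\[
\Lambda_\lambda=Z_x-[\Lambda,Z],\qquad s_\lambda=-[s,Z]\quad(s\in S).
\]
Differentiating in $x$ repeatedly, we find that
$\partial_x^mZ_x=(\ad\Lambda)^mZ_x$ commutes with $S$ for every $m\geq0$. At a
fixed point $(x,t)$ the span of these elements is therefore an ideal of $\fg$,
by (b). This ideal commutes with $f_i$, so it is zero. Thus $Z_x=0$ and
$\Lambda_\lambda=[Z,\Lambda]$, whence
$\partial_\lambda\operatorname{tr}(\ad\Lambda)^m=0$ for all $m\ge1$. This is
impossible, since $\operatorname{tr}(\ad\Lambda)^m$ is a constant multiple of
$\lambda^{cm}$ and is nonzero for some $m$.

\paragraph{Proof of (ii).}
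Let $D_\zeta$ be the evolutionary derivation defined by (\ref{flow}). By
(\ref{zc}), $D_\zeta-\ad B_\zeta$ commutes with $\nabla$, so $\nabla$
annihilates the series $D_\zeta R_\eta-[B_\zeta,R_\eta]$. This series has no
constant term, since $[\Lambda,\zeta]=[\zeta,\eta]=0$. Lemma \ref{dress} gives
\begin{equation}\label{DR}
D_\zeta R_\eta=[B_\zeta,R_\eta].
\end{equation}
We check that
\[
F=D_\zeta B_\eta-D_\eta B_\zeta-[B_\zeta,B_\eta]
\]
satisfies the three hypotheses of Lemma \ref{rigid}.

First, $D_\zeta D_\eta q=\nabla D_\zeta B_\eta-[\nabla B_\zeta,B_\eta]$, and
hence $\nabla F=[D_\zeta,D_\eta]q\in S$.

Second, put $N_\zeta=B_\zeta-R_\zeta\in G_{<0}$. Using (\ref{DR}) and
$[R_\zeta,R_\eta]=0$ we obtain
\[
F=D_\zeta N_\eta-D_\eta N_\zeta-[N_\zeta,N_\eta]\in G_{<0}.
\]

Third, write $B_\zeta=b_\zeta A+C_\zeta$ with $C_\zeta\in G^{\geq0}$. Modulo
$\mathcal M$ we have
\[
D_\zeta B_\eta\equiv b_\eta\nabla B_\zeta
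\equiv b_\eta b_\zeta A_x-b_\eta[A,C_\zeta],\qquad
[B_\zeta,B_\eta]\equiv b_\zeta[A,C_\eta]-b_\eta[A,C_\zeta].
\]
All these terms cancel in $F$, so $F\in\mathcal M$. Thus $F=0$, and the flows
commute.

The flow depends linearly on $\zeta$. If $\nabla B_\zeta=0$, then
$B_\zeta=\zeta$ by (a), so $\zeta$ commutes with $\Lambda$ and $S$. By (b) its
values are central in $\fg$, and $\zeta=0$.

\paragraph{Proof of (iii).}
Put $H_\zeta=\int(\zeta,K)\,dx$. Varying (\ref{UK}) gives
$\delta A=e^{\ad U}\delta K+\nabla V$ with $V=\delta(e^U)e^{-U}$. Since
$\nabla R_\zeta=0$ and $(G_{<0},G_{\le0})=0$, it follows that
\begin{equation}\label{grad}
\delta H_\zeta=\int(R_\zeta,\delta A)\,dx=\int(B_\zeta,\delta A)\,dx .
\end{equation}
In particular $D_\eta H_\zeta=\int(R_\zeta,\nabla B_\eta)\,dx=0$, so every
$H_\zeta$ is conserved by every flow.

To construct the Hamiltonian operator, consider the finite-dimensional Lie
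algebra $\mathfrak b=G^{\ge0}/G^{>k}$. Its dual is
$\mathfrak b^*=G^{-k}\oplus\dots\oplus G^0$. Let $\pi$ be the projection of
$G^{\geq-k}$ onto $\mathfrak b^*$ along $G^{>0}$. Take a scalar field $T$ and a
field $a\in\mathfrak b^*$, and let $\mathcal P$ send a covector $(b,C)$,
$C\in\mathfrak b$, to the vector
\begin{equation}\label{P}
T_t=bT_x+2b_xT+(a,C_x),\qquad a_t=(ba)_x+\pi(C_x-[a,C]).
\end{equation}
The pairing of this vector with another covector $(\tilde b,\tilde C)$ is
\[
\int\Big\{T(\tilde bb_x-\tilde b_xb)
+\big(a,\ \tilde bC_x-b\tilde C_x+[\tilde C,C]\big)+(\tilde C,C_x)\Big\}dx .
\]
The first two terms form the Lie--Poisson bracket of the semidirect product of
vector fields $b\partial_x$ and $\mathfrak b$-valued functions. The third is
the standard current algebra cocycle. It is invariant under changes of $x$, so
it is a cocycle of the semidirect product. Hence $\mathcal P$ is Hamiltonian.

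The substitution
\[
T=\tfrac12(A,A)=u+\tfrac12(p,p)+(\Lambda,w),\qquad a=\pi A=e_i+p+w
\]
identifies our phase space, polynomially in both directions, with the
submanifold $(a,f_i)=1$, $(a,h_i)=0$. On this submanifold the matrix of
brackets of the two constraints and its inverse are
\[
\begin{pmatrix}0&2\\-2&2D_x\end{pmatrix},\qquad
\frac12\begin{pmatrix}D_x&-1\\1&0\end{pmatrix}.
\]
We now use Dirac's reduction theorem, see \cite{dskv}: if this matrix is
invertible, the submanifold inherits a Hamiltonian operator. The reduced vector
field of a functional $H$ is $\mathcal P\xi$, where $\xi$ is the unique
covector extending $\delta H$ for which $\mathcal P\xi$ is tangent to the
submanifold. In our case the inverse matrix is a differential operator, so the
reduced operator is local.

Write $B_\zeta=bA+C$. By (\ref{grad}),
$\delta H_\zeta=\int\{b\,\delta T+(C,\delta a)\}\,dx$, so $(b,C)$ extends
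$\delta H_\zeta$. The flow is $A_t=(bA)_x+C_x-[A,C]$. Pairing this equation
with $A$, and applying $\pi$ to it, gives exactly (\ref{P}). Thus the flow
equals $\mathcal P(b,C)$, and it is tangent to the submanifold because
$\nabla B_\zeta\in S$. It is therefore Hamiltonian with the Hamiltonian
$H_\zeta$, and $\{H_\zeta,H_\eta\}=D_\eta H_\zeta=0$.

\paragraph{Proof of (iv).}
The modified Drinfeld--Sokolov flow attached to $\zeta$ has a ZCR formed by
$\Lambda+p+\chi h_i$ and a $G_{\ge0}$-valued differential polynomial in
$p,\chi$ with constant term $\zeta$ \cite{ds}. The gauge transformation
$\exp(\chi f_i)$ takes the first matrix to (\ref{A}) with $u=\chi_x+\chi^2$
and $w=0$. It takes the second to some $\tilde B$ with constant term $\zeta$
and values in the subalgebra $G_{\ge0}+\C f_i=\C e_i+G^{\ge0}$. For $w=0$ we
have $A-e_i\in G^{\geq0}$, and $\nabla\tilde B=A_t\in S$, so $\tilde B$
satisfies (\ref{cond}). The uniqueness argument applies equally to differential
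polynomials in $p,\chi$, and shows that $\tilde B=B_\zeta|_{w=0}$. This
completes the proof of Proposition \ref{main}.\qed

\section*{Examples}

Let $k=1$ and $w=\sum_{j\ne i}w_j\sigma(f_j)$. If $C^0$ is the $\fh$-component
of $B-bA$, then the $G^{-1}$-component of (\ref{flow}) is
$w_t=\big(b(e_i+w)\big)_x+[C^0,e_i+w]$. The coefficient of $e_i$ shows that
$C^0=-\frac12b_xh_i+C_\perp$ with $C_\perp\in\fh_\perp$, and hence
\begin{equation}\label{wj}
w_{j,t}=bw_{j,x}+\big(1-\tfrac12a_{ij}\big)b_xw_j-\alpha_j(C_\perp)w_j .
\end{equation}
In rank one $\fh_\perp=0$, and there are three cases: $a_{ij}=-2$, $-4$ and
$-1$. The first is $G=A_1^{(1)}$ with
$A=\left(\begin{smallmatrix}0&1\\ \lambda+u+w/\lambda&0\end{smallmatrix}\right)$,
the spectral problem of the Ito system.

The other two belong to $G=A_2^{(2)}$, which is generated by the $3\times3$
matrices
\[
e_1=E_{12}+E_{23},\quad f_1=2(E_{21}+E_{32}),\quad
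e_0=\lambda E_{31},\quad f_0=\lambda^{-1}E_{13}.
\]
Here $\Lambda^5=\lambda E_{13}+\lambda^2(E_{21}+E_{32})$.

For $i=1$ the entry $\lambda^mE_{jl}$ has degree $3m+j-l$ in the second
gradation. Thus $W=\C\lambda^{-1}E_{31}$, and $G^{\ge0}$ consists of the
elements that are polynomial in $\lambda$ and lower triangular at $\lambda=0$.
The matrices (\ref{old}) therefore satisfy (\ref{cond}), and by uniqueness they
are $A$ and $B_\zeta$ for $\zeta=-9\Lambda^5$, up to the scaling of $w$. In
particular, the coefficient $3$ in (\ref{mnwb}) is $1-\frac12a_{10}$.

For $i=0$ the degree of $\lambda^mE_{jl}$ is $3m+2(l-j)$, and
$W=\C\lambda^{-1}(E_{12}-E_{23})$. This leads to the system
\begin{equation}\label{sk}
\begin{aligned}
u_t={}&u_{xxxxx}-5uu_{xxx}-5u_xu_{xx}+5u^2u_x\\
&-3w_{xxxx}+12uw_{xx}+3u_xw_x-9u_{xx}w+36ww_x,\\
w_t={}&(u^2-2u_{xx}+6w_x)w_x+3(uu_x-u_{xxx}+3w_{xx})w ,
\end{aligned}
\end{equation}
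which for $w=0$ is the Sawada--Kotera equation. To the best of our knowledge,
(\ref{sk}) is new.

\begin{prop}
Let $b=u^2-2u_{xx}+6w_x$, $\beta=9w-3u_x$ and $g=ub+w\beta-\frac12b_{xx}$. For
each $\lambda\ne0$, system (\ref{sk}) is equivalent to (\ref{zc}) with
\[
A=\begin{pmatrix}0&1+w/\lambda&u/\lambda\\0&0&1-w/\lambda\\ \lambda&0&0\end{pmatrix},
\]
\[
B=\begin{pmatrix}
\frac12b_x-3\lambda u&b-\beta_x+bw/\lambda&g/\lambda-9\lambda\\[1mm]
\lambda\beta-9\lambda^2&6\lambda u&b-\beta_x-bw/\lambda\\[1mm]
\lambda b&-\lambda\beta-9\lambda^2&-\frac12b_x-3\lambda u
\end{pmatrix}.
\]
It is the flow (\ref{flow}) for $G=A_2^{(2)}$, $i=0$, $k=1$ and
$\zeta=-9\Lambda^5$. In particular, it is Hamiltonian and has infinitely many
commuting symmetries and conservation laws.
\end{prop}

\begin{proof}
Multiplying the matrices and using the definitions of $\beta$ and $g$, we find
\begin{align*}
B_x-[A,B]={}&\big(\tfrac32b_x-\beta_{xx}-3uu_x\big)(E_{12}+E_{23})
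+\lambda^{-1}\big(g_x+ub_x+2w\beta_x\big)E_{13}\\
&+\lambda^{-1}\big(bw_x+\tfrac32b_xw\big)(E_{12}-E_{23}).
\end{align*}
The first coefficient vanishes by the definition of $b$. The other two are the
right-hand sides of (\ref{sk}). Finally, $B$ has constant term $-9\Lambda^5$,
and all entries of $B-bA$ have nonnegative degree in the second gradation.
\end{proof}

Explicitly, $b$ and $2\beta$ are the variational derivatives of
$H=\int\{\frac13u^3+(u_x-3w)^2\}\,dx$, and (\ref{sk}) reads
\[
\begin{pmatrix}u_t\\w_t\end{pmatrix}=
\begin{pmatrix}-\frac12D_x^3+2uD_x+u_x&\frac32wD_x+\frac12w_x\\[1mm]
\frac32wD_x+w_x&0\end{pmatrix}
\begin{pmatrix}\delta H/\delta u\\ \delta H/\delta w\end{pmatrix}.
\]

As an example of rank two take $G=A_2^{(1)}$, $e_i=E_{12}$, $k=1$ and
$\zeta=\Lambda^2$. With $d=\frac13u-p^2$ and $g=2pu-p_{xx}+\frac12(v+w)$, the
matrices satisfying (\ref{cond}) are
\[
A=\begin{pmatrix}p&1&0\\u&p&1+v/\lambda\\ \lambda+w&0&-2p\end{pmatrix},\qquad
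B=\begin{pmatrix}d-p_x&2p&1\\ \lambda+g&d+p_x&2pv/\lambda-p\\
2pw-\lambda p&\lambda&-2d\end{pmatrix}.
\]
Substituting them into (\ref{zc}) yields a four-component extension of a
modified Boussinesq system:
\begin{align*}
p_t&=\big(\tfrac13u-p^2\big)_x+\tfrac12(w-v),\\
u_t&=-p_{xxx}+2pu_x+4p_xu+\tfrac12(v+w)_x+3p(v-w),\\
v_t&=2pv_x+3p_xv+(u-9p^2)v,\\
w_t&=2pw_x+3p_xw-(u-9p^2)w .
\end{align*}

\section*{Exact solutions}

The form (\ref{A}) was suggested by restricting the Lax pair of the affine Toda
equations \cite{mop} to a curve on which the Toda field is singular, in the
spirit of \cite{mmm,kmm}. For (\ref{mnw}) we make this precise as follows.
Below, $b=16u^2-2u_{xx}$ again.

\begin{lem}\label{nodal}
Let $u$ and $\psi$ be smooth functions of $x,y,t$. Suppose that $u$ solves the
Kaup--Kupershmidt equation for each $y$, and that
\begin{equation}\label{psi}
\psi_{xx}=u\psi,\qquad \psi_t=b\psi_x-\tfrac12b_x\psi,\qquad
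\psi\psi_{xy}-\psi_x\psi_y=\tfrac12(\psi^6-1).
\end{equation}
If $\psi$ vanishes on a smooth surface $y=Y(x,t)$, then $u|_{y=Y}$ and
$w=\frac92Y_x^3$ solve (\ref{mnw}).
\end{lem}

The last equation in (\ref{psi}) is the Tzitz\'eica equation for $\log\psi$,
so the surface consists of singular points of its solution.

\begin{proof}
On the surface, (\ref{psi}) gives $\psi_{xx}=0$, $\psi_t=b\psi_x$ and
$\psi_x\psi_y=\frac12$. Hence
\begin{equation}\label{Y}
Y_x=-2\psi_x^2,\qquad Y_t=bY_x,\qquad w=-36\psi_x^6 .
\end{equation}
Differentiating the last equation of (\ref{psi}) in $x$ gives
$\psi^2u_y=3\psi^5\psi_x$, so $u_y=3\psi^3\psi_x$ everywhere by continuity.
Therefore, on the surface,
\[
u_y=u_{xy}=u_{xxy}=0,\qquad u_{xxxy}=18\psi_x^4,\qquad u_{xxxxy}=0 .
\]
Put $\hat u=u|_{y=Y}$. By the chain rule, $\hat u_t$, $\hat u_x$,
$\hat u_{xx}$ and $\hat u_{xxx}$ are the restrictions of the corresponding
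derivatives of $u$, whereas
\[
\hat u_{xxxx}=u_{xxxx}|_{y=Y}+w,\qquad
\hat u_{xxxxx}=u_{xxxxx}|_{y=Y}+w_x .
\]
The Kaup--Kupershmidt equation thus restricts to the first equation of
(\ref{mnw}). Next, $s=\psi_x|_{y=Y}$ satisfies $s_x=Y_x\psi_{xy}$ and
$s_t=\frac12b_xs+Y_t\psi_{xy}=bs_x+\frac12b_xs$. Here $b$ and $b_x$ may be
computed from $\hat u$, as they involve at most three derivatives. Since
$w=-36s^6$, we get $w_t=bw_x+3b_xw$.
\end{proof}

Take any $N\geq1$, real numbers $0<\kappa_1<\dots<\kappa_N$ and real
$c_1,\dots,c_N$. For $1\le j\le N$ put
\[
\rho_j=\bar\rho_{j+N}=\frac{3+\sqrt{-3}}{6}\,\kappa_j,\qquad
\eta_j=\eta_{j+N}=\kappa_jx+\frac{3y}{\kappa_j}+\kappa_j^5t+c_j ,
\]
and let
\[
\tau=\det\Big(\delta_{jl}+\frac{e^{\eta_j}}{\rho_j+\bar\rho_l}\Big)_{j,l=1}^{2N}.
\]

\begin{prop}
For all real $x,t$ the equation $(\log\tau)_{xy}=1$ has a smallest real root
$y=Y(x,t)$, and $Y$ is smooth on $\mathbb R^2$. The functions
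\[
u=-\tfrac34(\log\tau)_{xx}\big|_{y=Y},\qquad w=\tfrac92Y_x^3
\]
form a real smooth solution of (\ref{mnw}) on $\mathbb R^2$, with $w<0$
everywhere. For fixed $t$, the pair $(u,w)$ tends to
$(-\kappa_1^2/4,-\kappa_1^6/6)$ as $x\to-\infty$ and to
$(-\kappa_N^2/4,-\kappa_N^6/6)$ as $x\to+\infty$.
\end{prop}

\begin{proof}
Let $\varphi$ be the column with entries
$\varphi_j=\exp(\rho_jx+y/\rho_j-9\rho_j^5t+c_j/2)$, $1\le j\le2N$, where
$c_{j+N}=c_j$. Then $|\varphi_j|^2=e^{\eta_j}$. Put
\[
J=\begin{pmatrix}0&I_N\\I_N&0\end{pmatrix},\qquad
\Omega=J+\int_{-\infty}^x\varphi\varphi^T dx,\qquad
\theta=\Omega^{-1}\varphi .
\]
The matrix $\Omega J$ is the identity plus a Hermitian Gram matrix, so
$\tau=\det(\Omega J)\ge1$. We use the known Gram formula for
Kaup--Kupershmidt solitons. It is the 3-reduction of the corresponding formula
for the CKP hierarchy \cite{djkm,loris}, and applies because
$\rho_j^3+\rho_{j+N}^3=0$. It states that for each $y$ the function
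$u=-\frac34(\log\tau)_{xx}$ solves the Kaup--Kupershmidt equation, and that
\begin{equation}\label{wave}
f=e^{\mu x}\Big(1-\sum_j\frac{\theta_j\varphi_j}{\mu+\rho_j}\Big)
\quad\text{satisfies}\quad f_{xxx}-4uf_x-2u_xf=\mu^3f .
\end{equation}

Let $\psi$ be the solution of $\psi_{xx}=u\psi$ that tends to $1$ as
$x\to-\infty$. The potential $u$ is a rational function of
$\varepsilon=(e^{\eta_1},\dots,e^{\eta_N})$, regular on $[0,\infty)^N$ and zero
at the origin. Iterating the Volterra equation for $\psi$ shows that $\psi$ too
is a smooth function of $\varepsilon\in[0,\infty)^N$.

We verify the remaining equations in (\ref{psi}). A second solution of the
Schr\"odinger equation grows like $x$ at $-\infty$, and products of solutions
span the solution space of (\ref{wave}) with $\mu=0$. So neither equation has a
nonzero solution tending to zero at $-\infty$. By (\ref{mnwb}) with $w=0$, the
function $\psi_t-b\psi_x+\frac12b_x\psi$ solves the Schr\"odinger equation. It
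tends to zero at $-\infty$, and hence vanishes. For the same reason
\[
\psi^2=f|_{\mu=0}=1-\theta^Tm,\qquad\text{where } m_j=\varphi_j/\rho_j .
\]
Now $\Omega_x=\varphi\varphi^T$, $\Omega_y=mm^T$ and $m_x=\varphi$. Therefore
$(\log\tau)_y=m^T\Omega^{-1}m$ and
\begin{equation}\label{tauxy}
(\log\tau)_{xy}=2\theta^Tm-(\theta^Tm)^2=1-\psi^4 .
\end{equation}
This gives $u_y=3\psi^3\psi_x$. Multiplying by $\psi^2$ and integrating in $x$
from $-\infty$, we obtain the last equation of (\ref{psi}).

By (\ref{tauxy}), the roots in question are the zeros of $\psi$, and at each of
them $\psi_x\psi_y=\frac12$. The Cauchy matrix
$\big(1/(\rho_j+\bar\rho_l)\big)$ is nonsingular, so $(\log\tau)_{xy}\to0$ as
$y\to\pm\infty$, locally uniformly in $(x,t)$. The projection of the zero set
of $\psi$ to the $(x,t)$-plane is thus a proper local diffeomorphism. As the
plane is simply connected, the zero set is a finite disjoint union of smooth
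graphs over the whole plane.

It remains to show that this union is nonempty and to find the limits. If only
one component $\varepsilon_j$ is nonzero, put $E=\varepsilon_j/(2\kappa_j)$.
Then $\tau=1+4E+E^2$, and (\ref{tauxy}) gives $\psi=(1-E)/\sqrt\tau$. This
function changes sign at its only zero $E=1$, where $u=-\kappa_j^2/4$ and
$\psi_x^2=\kappa_j^2/6$. In general, for fixed $t$ we have
\[
\kappa_l\eta_l-\kappa_j\eta_j=(\kappa_l^2-\kappa_j^2)x+\mathrm{const}.
\]
Take $j=N$ if $x\to+\infty$, and $j=1$ if $x\to-\infty$. Then all
$\varepsilon_l$ with $l\ne j$ tend to zero, uniformly on the half-line of $y$
on which $E\le2$. By continuity in $\varepsilon$, for large $|x|$ the function
$\psi$ has a zero on this half-line, and $E\to1$ at its smallest zero. So the
lowest graph $y=Y(x,t)$ exists. Lemma \ref{nodal} shows that it yields a
solution, and (\ref{Y}) gives $w<0$ and the stated limits.
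\end{proof}

\end{document}
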